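\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[margin=2.6cm]{geometry}

\newcommand\bR{{\mathbb R}}
\newcommand\bZ{{\mathbb Z}}
\newcommand\e{{\mathbb E}}
\newcommand\p{{\mathbb P}}
\newcommand\one{{\mathbf 1}}
\newcommand\cA{{\mathcal A}}
\newcommand\cB{{\mathcal B}}
\newcommand\cG{{\mathcal G}}
\newcommand\cK{{\mathcal K}}
\newcommand\fm{{\mathfrak m}}
\newcommand\hX{\widehat X}
\newcommand\osc{\mathop{\rm osc}}
\renewcommand\le{\leqslant}
\renewcommand\ge{\geqslant}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\begin{center}
\Large Riemann-Stieltjes equations with discontinuous coefficients:\\
a Nakao-type theorem for fractional Brownian motion
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We solve the scalar equation $dX=\sum_{j=1}^m\sigma_j(X)\,dB^j$ driven by independent fractional Brownian motions with Hurst index $H>1/2$, where $\sigma$ has bounded variation and $\sigma(x)\cdot\sigma(y)\ge\lambda>0$. The jumps of $\sigma$ need not be small, and the fields $\sigma_j$ need not commute. We prove strong existence, uniqueness among solutions that are monotone in the noise, and continuous dependence on $\sigma\in L_{1,\rm loc}$.
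\end{abstract}

\section{Introduction}

This paper is about differential equations with discontinuous coefficients driven by a process that is not a semimartingale. We consider
\begin{equation}\label{sde}
X_t=x+\int_0^t\sigma(X_s)\cdot dB_s,\qquad 0\le t\le 1,
\end{equation}
where $\sigma:\bR\to\bR^m$ has bounded variation, $B$ is an $m$-dimensional fractional Brownian motion with Hurst index $H\in(1/2,1)$, and the integral is a pathwise Riemann-Stieltjes integral.

For one Brownian motion, Nakao \cite{Na} proved pathwise uniqueness when $\sigma$ is uniformly positive and of bounded variation (see also \cite{LG}). Prokaj \cite{Pr} treated the perturbed Tanaka equation, which has two Brownian noises. For $H>1/2$, even the meaning of \eqref{sde} needs an argument, since Young's theorem does not apply to $\sigma(X)$. Yaskov \cite{Y1}, \cite{Y2} and Chen, Leskel\"a and Viitasaari \cite{CLV} showed that integrals of this kind exist for $X=B^1$ and, more generally, when $X$ spends little time near every level.

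When $X$ is the unknown of an equation, this property has to be proved. So far this has been done by writing $X_t$ as a function of $B_t$. Garz\'on, Le\'on and Torres \cite{GLT} and Torres and Viitasaari \cite{TV} used the Lamperti transform for $m=1$. Hinz, T\"olle and Viitasaari \cite{HTV} used the Doss transform for systems satisfying a commutativity (curl-free) condition. They call the required property \emph{variability}, and name its proof for the integral process, without such a transform, as the main open problem. For general non-commuting coefficients, Matsuda and Mayorcas \cite{MM} obtained well-posedness when $\sigma$ is elliptic and H\"older continuous of order above $1/(2H)$ and $(1-H)/H$. To our knowledge, not even weak existence was known for
\begin{equation}\label{model}
dX=dB^1+\one(X\ge0)\,dB^2 .
\end{equation}
This equation is scale invariant, so its jump is not a small perturbation on any time scale.

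Our aim is to solve \eqref{sde} under a vector form of Nakao's condition. For this class we also settle the variability problem, with bounds uniform in $\sigma$. The proofs use the order of the real line and the positive correlation of the noise in place of smallness. They draw on the Gaussian inequalities of Pitt \cite{Pi} and Slepian \cite{Sl}, on scale functions as in \cite{LG}, and on the comparison of forward and backward paths known from coalescing flows \cite{TW}. Monotonicity in the noise was recently used by S\"onmez and Mishura \cite{SM} for an additive equation with sign drift.

Section 2 states the theorems and Section 3 gives their consequences. The proofs occupy Section 4, with three auxiliary lemmas deferred to an Appendix.

\section{Main results}

Write $Z_{s,t}=Z_t-Z_s$, and let $[Z]_\alpha$ be the $\alpha$-H\"older seminorm on $[0,1]$. Functions of bounded variation are taken right-continuous, and $\|f\|_{BV}$ is the sum of $\sup|f|$ and the total variation of $f$. A \emph{smooth} function is one with bounded derivatives of all orders.

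Call a continuous process $X$ \emph{regular} if, for all $\alpha<H$, all $p\ge1$ and some $\beta\in(\frac{1-H}{H},1)$,
\begin{equation}\label{reg}
\e[X]_\alpha^p<\infty\qquad\text{and}\qquad\sup_{y\in\bR}\e\int_0^1|X_t-y|^{-\beta}\,dt<\infty .
\end{equation}
The second condition is the variability assumption of \cite{TV}. For regular $X$ and $f$ of bounded variation, the Riemann-Stieltjes integral $\int f(X)\cdot dB$ exists a.s. (Lemma \ref{lrs}). A \emph{solution} of \eqref{sde} is a regular process that satisfies \eqref{sde} a.s. and for which $X_t=X_t(B)$ is a measurable function of $(B_s)_{s\le t}$. Thus all our solutions are strong.

Our assumption on $\sigma$ is
\begin{equation}\label{acute}
\|\sigma\|_{BV}<\infty\qquad\text{and}\qquad\sigma(x)\cdot\sigma(y)\ge\lambda>0\quad\text{for all }x,y\in\bR .
\end{equation}
To state uniform results, fix $\Lambda>0$ and a compact convex set $\cA\subset\bR^m$ with $a\cdot b\ge\lambda$ for all $a,b\in\cA$. Let $\Sigma$ be the class of all $\sigma:\bR\to\cA$ with total variation at most $\Lambda$. Every $\sigma$ satisfying \eqref{acute} lies in such a class, and $\Sigma$ is preserved by mollification. Put
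\[\cK=\{ta:t\ge0,\ a\in\cA\},\qquad\cK^*=\{v:v\cdot a\ge0\text{ for all }a\in\cA\}.\]
A solution is \emph{monotone} if $X_t(B+h)\ge X_t(B)$ a.s. for each $t$ and each $C^1$ function $h$ in the Cameron-Martin space of $B$ whose derivative takes values in $\cK^*$. In other words, pushing the particle to the right cannot move it to the left. For smooth $\sigma\in\Sigma$, the classical solution is a monotone solution (Lemma \ref{lsm}).

\begin{theorem}\label{t1}
For all $\sigma\in\Sigma$ and $x\in\bR$, equation \eqref{sde} has a unique monotone solution $X$. If $\sigma_n\in\Sigma$, $\sigma_n\to\sigma$ in $L_{1,\rm loc}$ and $x_n\to x$, then the corresponding monotone solutions satisfy
\[\e\sup_{t\le1}|X^n_t-X_t|^p\to0\qquad\text{for all }p\ge1 .\]
\end{theorem}

In particular, all smooth approximations within $\Sigma$ have the same limit. Theorem \ref{t1} is deduced from the next two results. Constants $C,c>0$ depend only on $H,m,\cA,\Lambda$ and their subscripts, unless stated otherwise.

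\begin{theorem}\label{t2}
There is $\beta_0>(1-H)/H$ such that every monotone solution with $\sigma\in\Sigma$ satisfies
\begin{gather}
\Big\|\int_s^tf(X)\cdot dB\Big\|_p\le C_p\|f\|_{BV}(t-s)^H,\label{bdg}\\
\int_0^1\p(|X_t-y|\le\delta)\,dt\le C\delta^{\beta_0}\label{occ}
\end{gather}
for all $f:\bR\to\bR^m$ of bounded variation, $p\ge1$, $0\le s<t\le1$, $y\in\bR$ and $\delta>0$.
\end{theorem}

\begin{theorem}\label{t3}
Let $\sigma_\nu,\tilde\sigma_\nu\in\Sigma$, with $\tilde\sigma_\nu$ smooth and $\sigma_\nu-\tilde\sigma_\nu\to0$ in $L_{1,\rm loc}$. Let $X^\nu$ be monotone solutions for $\sigma_\nu$ with bounded initial values. Fix $y\in\bR$, and let $\hX^{\nu,T}$ solve $d\hX=\tilde\sigma_\nu(\hX)\cdot dB$ with the terminal condition $\hX_T=y$. Then
\[\int_0^1\p\big(X^\nu_t=\hX^{\nu,T}_t\text{ for some }t\in[0,T]\big)\,dT\to0,\qquad\nu\to\infty .\]
\end{theorem}

Both proofs follow one pattern. A quantity that is bounded for an elementary reason is written as a sum of nonnegative terms, one for each time scale, and so most terms are small. In Theorem \ref{t2} this quantity is the mean of an integral of $\one(X\ge y)$. In Theorem \ref{t3} it is a mean winding number of the planar curve $(X,\hX)$.

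\medskip
\noindent{\bf Remark 1.} Uniqueness is asserted among monotone solutions. We do not know whether non-monotone solutions exist when $m\ge2$.

\noindent{\bf Remark 2.} The classes $\Sigma$ are invariant under dilations of the argument. Hence $[0,1]$ can be replaced by any bounded time interval.

\section{Applications}

For $m=1$ and positive $\sigma$, condition \eqref{acute} is that of Nakao. For $m=2$, it covers $dX=a\,dB^1+f(X)\,dB^2$ with any $a\ne0$ and any $f\ge0$ of bounded variation, and so includes \eqref{model}. It also covers the fractional perturbed Tanaka equation $dX={\rm sign}(X)\,dB^1+a\,dB^2$ with $|a|>1$.

The calculus developed in \cite{Y1} for functions of $B$ carries over to the solutions.

\begin{proposition}\label{p1}
Let $X^n$ and $X$ be as in Theorem \ref{t1}.

$(a)$ If $\phi$ is a primitive of a function $\phi'$ of bounded variation, then a.s.
\begin{equation}\label{chain}
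\phi(X_t)-\phi(X_s)=\int_s^t\phi'(X)\sigma(X)\cdot dB .
\end{equation}

$(b)$ For some $\gamma>0$, every Riemann-Stieltjes sum with mesh $d$ approximates $\int_0^1f(X)\cdot dB$ in $L_1$ with an error of at most $C\|f\|_{BV}d^\gamma$.

$(c)$ If $f_n\to f$ in $L_{1,\rm loc}$ and $\sup_n\|f_n\|_{BV}<\infty$, then $\int_0^tf_n(X^n)\cdot dB\to\int_0^tf(X)\cdot dB$ in every $L_p$.
\end{proposition}

This solves systems in a layered medium. Let $dZ=M(Z^1)\,dB$ in $\bR^k$, where the matrix function $M$ has bounded variation and its first row satisfies \eqref{acute}. The solutions of the mollified systems converge to a strong solution, and it is the only one whose first coordinate is a monotone solution. The columns of $M$ need not commute.

For existence and approximation, it is enough to impose the angle condition locally.

\begin{proposition}\label{p2}
Let $\|\sigma\|_{BV}<\infty$ and $\sigma(x-)\cdot\sigma(x)\ge\lambda>0$ for all $x$. Let $X^n$ solve \eqref{sde} with $\sigma_n=\sigma*\varphi_n$, where $\varphi_n$ are smooth probability densities whose supports shrink to $\{0\}$. Then there is a solution $X$ of \eqref{sde}, not depending on $(\varphi_n)$, such that $\e\sup_t|X^n_t-X_t|^p\to0$ for all $p\ge1$.
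\end{proposition}

Thus $\sigma$ may rotate, as long as each jump turns it by less than a right angle. Jumps by a right or obtuse angle are not covered by our method.

\section{Proofs}

The first two lemmas are proved in the Appendix. Lemma \ref{lrs} is a variant of the criteria in \cite{CLV}, \cite{Y2}.

\begin{lemma}\label{lrs}
Let $X$ be regular. There are $\alpha\in(1/2,H)$, $\gamma>0$, $q>1$ and $C$, depending only on $H$, $m$ and the bounds in \eqref{reg}, with the following properties.

$(a)$ For each $f$ of bounded variation there is a continuous non-decreasing process $\omega$ with $\|\omega_{0,1}\|_q\le C\|f\|_{BV}$ such that, a.s., for all $\alpha$-H\"older paths $G,Z$ and $s\le u\le t$, the Riemann-Stieltjes integral below exists and
\[\Big|\int_s^tGf(X)\cdot dZ-G_uf(X_u)\cdot Z_{s,t}\Big|\le C(\sup|G|+[G]_\alpha)[Z]_\alpha(t-s)^\gamma\omega_{s,t}.\]

$(b)$ If $X$ is a solution, then \eqref{chain} holds.

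$(c)$ Let $X^n$ satisfy \eqref{reg} uniformly in $n$, let $X^n\to X$ uniformly in probability, and let $f_n$ be as in Proposition \ref{p1}. Then $\int_s^tf_n(X^n)\cdot dB\to\int_s^tf(X)\cdot dB$ in probability.
\end{lemma}

\begin{lemma}\label{lsm}
For smooth $\sigma\in\Sigma$, the Young solution of \eqref{sde} is a monotone solution.
\end{lemma}

\noindent{\bf Proof of Theorem \ref{t1}.} We use Theorems \ref{t2} and \ref{t3}, which are proved below. By Theorem \ref{t2} and Kolmogorov's criterion, all monotone solutions satisfy \eqref{reg} uniformly.

Take $X^\nu$ and $\hX^{\nu,T}$ as in Theorem \ref{t3}, with initial values $x_\nu\to x$. Let $\tilde X^\nu$ be the solution for $\tilde\sigma_\nu$ started at $x$. Suppose that $y$ lies strictly between $X^\nu_T$ and $\tilde X^\nu_T$. The paths $\tilde X^\nu$ and $\hX^{\nu,T}$ solve the same smooth equation and cannot meet. So either $X^\nu$ meets $\hX^{\nu,T}$, or $\hX^{\nu,T}_0$ lies between $x$ and $x_\nu$. By time reversal, $\hX_0^{\nu,T}$ has the law of the solution for $\tilde\sigma_\nu$ started at $y$ and evaluated at time $T$. By Theorem \ref{t3} and \eqref{occ}, the probabilities of both alternatives, integrated over $T$, tend to zero. Now integrate over $y$, using \eqref{bdg} for domination. We get $\e\int_0^1|X^\nu_T-\tilde X^\nu_T|\,dT\to0$. With the uniform H\"older bounds, this gives
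\begin{equation}\label{close}
\e\sup_t|X^\nu_t-\tilde X^\nu_t|^p\to0,\qquad p\ge1 .
\end{equation}

By \eqref{close}, the solutions for mollifications of $\sigma$ form a Cauchy sequence. Its limit $X$ is adapted. It is regular by Fatou's lemma and satisfies \eqref{sde} by Lemma \ref{lrs}(c). It is monotone, because Cameron-Martin shifts preserve convergence in probability. Uniqueness and continuity follow from \eqref{close}, with mollifications of $\sigma$ as $\tilde\sigma_\nu$. $\square$

\medskip
\noindent{\bf Proof of Theorem \ref{t2}.} We represent $B$ as a superposition of pulses, as in Kaj and Taqqu \cite{KT}. A \emph{pulse} is a bounded open interval $J=(a,b)\subset\bR$. Put $\mu(dJ)=c_H(b-a)^{2H-4}\,da\,db$, where $c_H$ is chosen so that $\mu\{J:J\supset[s,t]\}=H(2H-1)(t-s)^{2H-2}$. Let $W$ be an $\bR^m$-valued Gaussian white noise with control measure $\mu$. Comparing covariances, we may assume that
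\[B_{s,t}=\int|J\cap[s,t]|\,W(dJ),\qquad s<t .\]

A \emph{window} is a compact time interval $I=[s,t]$. Let $\cG_I$ be generated by $W$ on the pulses not contained in $I$, and write $\e_I$, $\p_I$, $\|\cdot\|_{p,I}$ for conditioning on $\cG_I$. We have $\cG_I\subset\cG_{I'}$ if $I'\subset I$. The increments of $B$ on $(-\infty,s]$ and on $[t,\infty)$ are $\cG_I$-measurable. Inside $I$,
\[B_{s,u}=\int_s^uz^I_v\,dv+B^I_u,\qquad z^I_v=W\{J:v\in J,\ J\not\subset I\},\]
where $z^I$ is $\cG_I$-measurable and $B^I$ is independent of $\cG_I$. Each coordinate of $B^I_t$ has variance $c|I|^{2H}$. Since $\e|z^I_v|^2\le C\,{\rm dist}(v,\partial I)^{2H-2}$, the variable
\[\Gamma_I=|I|^{1/2-H}\|z^I\|_{L_2(I)}\]
has all moments. Its law does not depend on $I$.

Call $\psi:\bR\to\bR^m$ \emph{increasing} if $\psi(y)-\psi(x)\in\cK^*$ for $x<y$. If such a $\psi$ has bounded variation and $A$ is a relatively compact set of pulses, then
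\begin{equation}\label{pos}
\e\big[\psi(X_t)\cdot W(A)\,\big|\,W\text{ on }A^c\big]\ge0 .
\end{equation}
It is enough to check this for $\psi=v\one_{[y,\infty)}$ with $v\in\cK^*$. Shifting $W$ by $\varepsilon v\one_A$ adds to $B$ a function with derivative $u\mapsto\varepsilon v\mu\{J\in A:u\in J\}$. For $\varepsilon>0$ this cannot decrease the conditional probability of $\{X_t\ge y\}$. By the Cameron-Martin formula, the left side of \eqref{pos} is the derivative of that probability at $\varepsilon=0$.

Next we define two scale functions. Let $\|f\|_{BV}\le1$, let $\ell(x)$ be the sum of the variations of $\sigma$ and $f$ on $(-\infty,x]$, and let $L=\max_{\cA}|a|/\lambda$. Put
\[\phi_\pm(x)=\int_0^x\exp\{\pm L\ell(y)\}\,dy,\qquad\psi_\pm=\phi_\pm'\sigma .\]
Then $c\le\phi_\pm'\le C$. For $x<y$ and $a\in\cA$,
\[(\psi_+(y)-\psi_+(x))\cdot a\ge\phi_+'(x)\big[L\lambda(\ell(y)-\ell(x))-|a||\sigma(y)-\sigma(x)|\big]\ge|a||f(y)-f(x)| .\]
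So $\psi_+$ and $\psi_+\pm f$ are increasing. In the same way, $-\psi_-$ is increasing. Below, $x^-=\max(-x,0)$.

\begin{lemma}\label{lmom}
For each window $I\subset[0,1]$ and $p\ge2$,
\begin{gather}
\Big\|\int_If(X)\cdot dB\Big\|_{p,I}+\Big\|\int_If(X)\cdot dB^I\Big\|_{p,I}\le C_p\|f\|_{BV}|I|^H(1+\Gamma_I),\label{cond}\\
\Big\|\Big(\pm\int_I\psi_\pm(X)\cdot dB^I\Big)^-\Big\|_{2,I}\le C|I|^H(1+\Gamma_I)^{1/2}.\label{neg}
\end{gather}
\end{lemma}

\noindent{\it Proof.} By scaling, let $I=[0,1]$. Put
\[\xi^j_u=W\{J:u\in J\subset I,\ 2^{-j-1}<|J|\le2^{-j}\},\qquad j\ge0,\]
so that $\|\xi^j_u\|_{p,I}\le C_p2^{j(1-H)}$. The increments of the Gaussian process $B^I-\sum_{j<n}\int_0^\cdot\xi^j_u\,du$ have a covariance density bounded by $C|u-v|^{2H-2}\one(|u-v|\le2^{-n})$. Hence its $\alpha$-H\"older norm tends to zero in every $L_p$ for $\alpha<H$. By Lemma \ref{lrs}(a),
\begin{equation}\label{expand}
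\e_I\int_s^tGf(X)\cdot dB^I=\sum_{j\ge0}\int_s^t\e_I[G_uf(X_u)\cdot\xi_u^j]\,du
\end{equation}
whenever the $\alpha$-H\"older norm of $G$ has all moments. Write
\[N^\psi=\int_0^\cdot\psi(X)\cdot dB^I,\qquad\langle Z\rangle=\sup_{s<t}\frac{\|Z_{s,t}\|_{p,I}}{(t-s)^{1/2}} .\]
If $[Z]_\alpha$ has all moments, then $\langle Z\rangle<\infty$ a.s.

Let $\psi$ be increasing with $\|\psi\|_{BV}\le C$, and suppose that $N=N^\psi$ has such moments. Put $\Phi(x)=(x^-)^p$. Taylor's formula and Lemma \ref{lrs}(a) give $\Phi(N_{s,t})=\int_s^t\Phi'(N_{s,u})\psi(X_u)\cdot dB^I_u$, and we apply \eqref{expand}. Let $u_j=\max(s,u-2^{-j})$. The variable $\Phi'(N_{s,u_j})$ is nonpositive and does not depend on the pulses that form $\xi_u^j$. So \eqref{pos} yields $\e_I[\Phi'(N_{s,u_j})\psi(X_u)\cdot\xi^j_u]\le0$. Therefore, by H\"older's inequality,
\begin{align*}
\e_I\Phi(N_{s,t})&\le C\sum_j\int_s^t\e_I\big[|\Phi'(N_{s,u})-\Phi'(N_{s,u_j})|\,|\xi_u^j|\big]\,du\\
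&\le C_p\langle N\rangle^{p-1}(t-s)^{p/2}\sum_j2^{-j/2}2^{j(1-H)} .
\end{align*}
The series converges because $H>1/2$. Thus
\begin{equation}\label{sub}
\|(N^\psi_{s,t})^-\|_{p,I}\le C_p\langle N^\psi\rangle^{1-1/p}(t-s)^{1/2}.
\end{equation}

By \eqref{chain}, $\phi_\pm(X)-\phi_\pm(X_0)=N^{\psi_\pm}+\int_0^\cdot\psi_\pm(X_u)\cdot z^I_u\,du$. The quantity $\int_s^t|z_u^I|\,du$ is at most $\Gamma_I(t-s)^{1/2}$, and its $L_p$-norm is at most $C_p(t-s)^H$. So $[N^{\psi_\pm}]_\alpha$ has all moments and $\langle N^{\psi_\pm}\rangle\le C(\langle X\rangle+\Gamma_I)$. Inequality \eqref{sub} for $\psi_+$ bounds the negative part of $X_{s,t}$, and \eqref{sub} for $-\psi_-$ bounds its positive part. We get
\[\langle X\rangle\le C_p(\langle X\rangle+\Gamma_I)^{1-1/p}+C\Gamma_I .\]
Hence $\langle X\rangle+\langle N^{\psi_\pm}\rangle\le C_p(1+\Gamma_I)$. Now \eqref{sub} with $p=2$ gives \eqref{neg}.

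Let $f$ be smooth with $\|f\|_{BV}\le1$. Then $[N^f]_\alpha$ has all moments by Young's inequality. Since $\pm N^f=N^{\psi_+\pm f}-N^{\psi_+}$, inequality \eqref{sub} gives
\[\langle N^f\rangle\le C_p(\langle N^f\rangle+1+\Gamma_I)^{1-1/p}+C_p(1+\Gamma_I).\]
This proves \eqref{cond} for smooth $f$, as the two integrals there differ by at most $\Gamma_I$. The general case follows from Lemma \ref{lrs}(c) and Fatou's lemma. $\square$

\medskip
Taking $L_p$-norms in \eqref{cond} proves \eqref{bdg}. For \eqref{occ} we need two more lemmas. The first says that, with overwhelming probability, most scales are typical. It is proved in the Appendix.

\begin{lemma}\label{ltame}
For each $\kappa>0$ there is $K$ with the following property. Let $r_k=2^{-k}r_0$, and let $0\le s_0\le\dots\le s_n\le1$ satisfy $s_n-s_k\le3r_k$. Let $I_k$ be any windows with $|I_k|=r_k$, and let $f$ have bounded variation. Then, with probability at least $1-2^{-8n}$,
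\[\Big|\int_{s_k}^{s_n}f(X)\cdot dB\Big|\le K\|f\|_{BV}\,r_k^H\quad\text{and}\quad\Gamma_{I_k}\le K\]
for all but at most $\kappa n$ of the indices $k<n$.
\end{lemma}

Fix a unit vector $e\in\cK\subset\cK^*$. For $I=[s,s+r]$, let $A_I$ be the set of pulses that begin in the first quarter of $I$ and end in its last quarter. Then $\mu(A_I)=cr^{2H-2}$, and
\[\eta_I=e\cdot W(A_I)/\mu(A_I)^{1/2}\]
is standard normal and independent of $\cG_I$. Its contribution to $dB$ is $\eta_Ie\chi_I(u)\,du$, where $0\le\chi_I\le Cr^{H-1}$ and $\chi_I\ge cr^{H-1}$ on the middle half of $I$. Given $y$, call $I$ a \emph{$K$-visit} if $|X_s-y|\le Kr^H$ and $\Gamma_I\le K$. This event belongs to $\cG_I$.

\begin{lemma}\label{lkick}
If $t\in[s+r/2,s+r]$, then $\e_I[\one(X_t\ge y)\eta_I]\ge c_K\one(I\text{ is a $K$-visit})$.
\end{lemma}

\noindent{\it Proof.} The left side is nonnegative by \eqref{pos}. Let $r=1$, let $I$ be a $K$-visit, and write $\eta=\eta_I$. Split $[s,t]$ into equal halves $I_1,I_2$. No pulse of $A_I$ is contained in either half. Hence $\eta$ is $\cG_{I_i}$-measurable and $z^{I_i}=\eta e\chi_I+z_i'$, where $\e_I[\|z_i'\|_{L_2(I_i)}\,|\,\eta]\le C(1+K)$. Since $\psi_+\cdot e\ge c$, formula \eqref{chain} gives, for $\eta\ge0$,
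\[\phi_+(X_t)-\phi_+(X_s)\ge c\eta-\sum_{i=1}^2\Big[\Big(\int_{I_i}\psi_+(X)\cdot dB^{I_i}\Big)^-+C\|z_i'\|_{L_2(I_i)}\Big].\]
By \eqref{neg}, the mean of the sum given $\cG_I$ and $\eta$ is at most $C_K(1+\eta)^{1/2}$. If $X_t<y$, the left side is at most $CK$. So, by Markov's inequality, $\pi(\eta)=\p_I(X_t\ge y\,|\,\eta)\ge3/4$ for $\eta\ge L_K$, with some constant $L_K\ge1$. Using $\phi_-$, we similarly get $\pi(\eta)\le1/4$ for $\eta\le-L_K$. By monotonicity, $\pi$ is non-decreasing outside a null set. With an independent copy $\eta'$ of $\eta$,
\[\e_I[\pi(\eta)\eta]=\tfrac12\e_I[(\pi(\eta)-\pi(\eta'))(\eta-\eta')]\ge L_K\,\p(\eta\ge L_K)^2 .\qquad\square\]

We now prove \eqref{occ}. Let $I\subset[0,1]$ be a dyadic window. Apply \eqref{expand} on $I$ with $G=1$ and $f=e\one_{[y,\infty)}$. By \eqref{pos}, every set of pulses contributes a nonnegative amount. The sets $A_{I'}$ for dyadic $I'\subset I$ are disjoint, and all pulses of $A_{I'}$ cover the third quarter of $I'$. Keeping only these contributions, we obtain from Lemma \ref{lkick} and \eqref{cond} that, for every $K$,
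\begin{equation}\label{pack}
\sum_{I'\subset I}|I'|^H\,\p_I(I'\text{ is a $K$-visit})\le C_K|I|^H(1+\Gamma_I).
\end{equation}

Let $I_0\supset I_1\supset\dots$ be the dyadic windows containing a given non-dyadic $t$. Apply Lemma \ref{ltame} with $f=\sigma$, $s_k=\min I_k$ for $k<n$, and $s_n=t$. For each $\kappa$ we find $K(\kappa)$ such that, outside an event of probability $2^{-8n}$, the inequality $|X_t-y|\le2^{-nH}$ forces all but $\kappa n$ of $I_0,\dots,I_{n-1}$ to be $K(\kappa)$-visits.

Fix $K=K(1/4)$. The \emph{rank} of a dyadic $K$-visit $I$ is the number of dyadic $K$-visits containing it. The rank is $\cG_I$-measurable. Let $S_i$ be the mean of $\sum|I|^H$ over the $K$-visits of rank $i$. Each $K$-visit of rank at least $i$ lies in one of rank $i$. So \eqref{pack} gives $\sum_{j\ge i}S_j\le CS_i$ and $\sum_jS_j\le C$. As in the John-Nirenberg argument, it follows that $S_i\le Cq_0^i$ for some $q_0<1$.

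Choose $\kappa\le1/8$ with $2^\kappa q_0^{1/2}<1$, and put $K'=K(\kappa)$. If $|X_t-y|\le2^{-nH}$, then, outside the two exceptional events, some $I_k$ with $k\ge(1-\kappa)n-1$ is a $K'$-visit contained in a $K$-visit of rank $\lceil n/2\rceil$. Integrate over $t$, and use \eqref{pack} with $K'$ inside each $K$-visit of that rank. We get
\[\int_0^1\p(|X_t-y|\le2^{-nH})\,dt\le2^{1-8n}+C2^{-(1-\kappa)(1-H)n}S_{\lceil n/2\rceil}.\]
By the choice of $\kappa$, this is at most $C2^{-nH\beta_0}$ for some $\beta_0>(1-H)/H$. $\square$

\medskip
\noindent{\bf Proof of Theorem \ref{t3}.} We drop the index $\nu$, and drop $T$ when it is fixed. The process $\hX_{T-t}$ solves \eqref{sde} with coefficient $\tilde\sigma$ and noise $B_{T-t}-B_T$. This noise is generated by $-W$ composed with the reflection of pulses. So all preceding results apply to $\hX$ in reversed time, with the same $\cG_I$ and $\Gamma_I$ and with $-\eta_I$ in place of $\eta_I$.

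We need two lemmas. The first is used away from the large jumps of the coefficient.

\begin{lemma}\label{lball}
For each $\kappa\in(0,1)$ there is $\theta>0$ with the following property. Let the variation of $\sigma$ on $Q=[a,b)$ be at most $\theta$, and let $I=[t-r,t]\subset[0,1]$. Then, for all $\Omega'\in\cG_I$, all $\cG_I$-measurable $\zeta$ and all $\delta>0$,
\[\p\big(\Omega',\ X(I)\subset Q,\ |X_t-\zeta|\le\delta\big)\le C_\kappa(\delta/r^H)^{1-\kappa}\,\p(\Omega')+C(\delta/r^H)^8 .\]
\end{lemma}

\noindent{\it Proof.} We may assume that $\delta=r_n^H$, where $r_k=2^{-k}r$. Put $s_k=t-r_k$ for $k<n$ and $s_n=t$. Let $f=(\sigma-\sigma(a))\one_Q$, so that $\|f\|_{BV}\le4\theta$. Apply Lemma \ref{ltame} with $\kappa/8$ to $f$ and to the constant $\sigma(a)$. Outside an event of probability $2^{1-8n}$, all but $\kappa n/4$ of the indices $k<n$ are good for both.

Let $M$ be a large integer and $\theta=2^{-MH}$. If $X(I)\subset Q$, then
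\[X_t=X_{s_k}+\sigma(a)\cdot B_{s_k,s_{k+M}}+\sigma(a)\cdot B_{s_{k+M},t}+\int_{s_k}^tf(X)\cdot dB .\]
If, in addition, $|X_t-\zeta|\le\delta$ and both $k$ and $k+M$ are good, then the event
\[E_k=\big\{|X_{s_k}+\sigma(a)\cdot B_{s_k,s_{k+M}}-\zeta|\le CK2^{-MH}r_k^H\big\}\]
occurs. This happens for at least $n'=(1-\kappa/2)n/M-1$ indices in some residue class modulo $M$.

Condition on $\cG_{[s_k,s_{k+M}]}$. This determines $\Omega'$, $\zeta$, $X_{s_k}$ and all $E_j$ with $j\le k-M$. The variable $\sigma(a)\cdot B_{s_k,s_{k+M}}$ remains Gaussian with variance at least $cr_k^{2H}$. So $E_k$ has conditional probability at most $CK2^{-MH}$. Summing over the subsets of the residue classes, we get the bound
\[M2^{n/M+1}(CK2^{-MH})^{n'}\p(\Omega')\le C_\kappa2^{-(1-\kappa)nH}\p(\Omega'),\]
provided that $M$ is large in terms of $K$ and $\kappa$. $\square$

\medskip
The second lemma is used near the large jumps. Fix a level $w$ and put
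\[V_t=\one(X_t\ge w),\qquad U^T_t=\one(\hX^T_t<w).\]
Let $\cB_r(t,h,T)$ be the event that
\[|X_{t-r}-w|\le Kr^H,\quad|\hX^T_{t+h+r}-w|\le Kr^H,\quad\Gamma_{[t-r,t]}\le K,\quad\Gamma_{[t+h,t+h+r]}\le K .\]

\begin{lemma}\label{lint}
Let $r_k=2^{-k}\tau$ and $0<g\le r_n$. If $t,b\ge\tau$ and $t+b+g\le1$, then
\[\e V_tU_t^{t+b}-\e V_tU_{t+g}^{t+g+b}\ge c_K\int_0^g\sum_{k=0}^n\frac{\p(\cB_{r_k}(t,h,t+h+b))}{r_k}\,dh .\]
\end{lemma}

\noindent{\it Proof.} Regard $F=V_t$ and $G=U_t^{t+b}$ as functionals of $W$. They depend on the increments of $B$ before and after $t$, respectively. For $J=(t-u,t+v)$ with $u,v>0$, put
\[\rho_h(J)=\Big(\frac{u+v}{u+v+h}\Big)^{4-2H},\]
and put $\rho_h=1$ on all other pulses. Let $W^h=\rho_hW+(1-\rho_h^2)^{1/2}W'$, where $W'$ is an independent copy of $W$. The covariance density between the noise generated by $W$ at time $t-u$ and the noise generated by $W^h$ at time $t+v$ equals $H(2H-1)(u+v+h)^{2H-2}$. Thus using $W^h$ for the future amounts to inserting a time gap of length $h$. Comparing covariances, we see that
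\begin{equation}\label{gap}
\big(F(W),\eta_{[t-r,t]},G(W^h),\eta_{[t,t+r]}\big)\stackrel{d}{=}\big(V_t,\eta_{[t-r,t]},U_{t+h}^{t+h+b},\eta_{[t+h,t+h+r]}\big).
\end{equation}

For the moment, replace $F$ and $G$ by their images under the Ornstein-Uhlenbeck semigroup of $W$. These depend on the same increments of $B$, are still monotone, and have square integrable Malliavin derivatives $D_J$ (see \cite{Nu}). If $F^{(i)},G^{(i)}$ are their chaos kernels, then $\e F(W)G(W^h)=\sum_ii!\,(F^{(i)},\rho_h^{\otimes i}G^{(i)})$. Differentiating term by term gives
\begin{equation}\label{slep}
\e F(W)G(W)-\e F(W)G(W^g)=\int_0^g\e\int|\partial_h\rho_h(J)|\,D_JF(W)\cdot D_JG(W^h)\,\mu(dJ)\,dh .
\end{equation}

By monotonicity, $\int D_JF\cdot f(J)\,\mu(dJ)\ge0$ whenever $f$ is bounded, has compact support, and $\int_{J\ni u}f\,d\mu\in\cK^*$ for all $u$. The same holds for $G$. Taking $f=a\one_A$ with $a\in\cK^*$ shows that $D_JF,D_JG\in\cK$ for a.e. $J$. So the integrand in \eqref{slep} is nonnegative.

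Let $P_k$ be the set of pulses $(t-u,t+v)$ with $u,v\in(r_k,2r_k]$. These sets are disjoint, $\mu(P_k)=cr_k^{2H-2}$, and $|\partial_h\rho_h|\ge c/r_k$ on $P_k$ for $h\le g$. Let $F_k\in\cK$ be the $\mu$-average of $D_JF(W)$ over $A'=A_{[t-r_k,t]}$. Let $G_k\in\cK$ be the average of $D_JG(W^h)$ over $A_{[t,t+r_k]}$. Every pulse of $P_k$ contains every pulse of $A'$. So we may also take $f=a(\one_A/\mu(A)-\one_{A'}/\mu(A'))$ with $A\subset P_k$. This gives $D_JF(W)-F_k\in\cK$ for a.e. $J\in P_k$, and likewise $D_JG(W^h)-G_k\in\cK$. Consequently, on $P_k$,
\[D_JF(W)\cdot D_JG(W^h)\ge F_k\cdot G_k\ge c\,(e\cdot F_k)(e\cdot G_k).\]
Now integrate by parts in $\eta_{[t-r_k,t]}$, on which $G$ does not depend, and in $\eta_{[t,t+r_k]}$, on which $F$ does not depend. We find that \eqref{slep} is at least
\[c\int_0^g\sum_{k=0}^nr_k^{-1}\,\e\big[F(W)\eta_{[t-r_k,t]}\,G(W^h)\eta_{[t,t+r_k]}\big]\,dh .\]
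Both sides of this inequality are continuous in $L_2$, so the smoothing can be removed.

Finally, apply \eqref{gap}. Condition on the pulses contained in neither $[t-r_k,t]$ nor $[t+h,t+h+r_k]$. Then $V_t\eta_{[t-r_k,t]}$ and $U^{t+h+b}_{t+h}\eta_{[t+h,t+h+r_k]}$ become independent. Their conditional means are bounded from below by Lemma \ref{lkick}, applied to $X$ and to the reversed $\hX$. $\square$

\medskip
We turn to the theorem. Choose $\kappa\in(0,1/8)$ with $(H-2\kappa)(2-2\kappa)-\kappa>1$, and take $\theta$ from Lemma \ref{lball}. It is enough to argue along a subsequence on which $\fm_\nu=|d\sigma_\nu|+|d\tilde\sigma_\nu|$ converges vaguely to a measure $\fm$.

Fix a large $R$, and let $w_1,\dots,w_l$ be the atoms of $\fm$ in $(-R,R)$ of mass at least $\theta$. The \emph{zones} are the intervals $[w_j-\varepsilon,w_j+\varepsilon]$ and the half-lines $(-\infty,-R+\varepsilon]$, $[R-\varepsilon,\infty)$. For small $\varepsilon$ their mutual distances exceed some $d>0$ that does not depend on $\varepsilon$. By compactness, there is $\varepsilon'>0$ such that $\fm_\nu([v-\varepsilon',v+\varepsilon'])\le\theta$ for all $v$ outside the zones and all large $\nu$.

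The parameters are chosen in this order: $R$; a small $\tau$; a large $n$, with $r_k=2^{-k}\tau$; a small $\varepsilon\le r_n^H/3$; a small $g\le r_n$; and a large $\nu$. Let $w$ be a level outside the zones. Fix $\alpha\in(1/2,H)$.

\medskip
\noindent{\it Step 1: meetings outside the zones.} A \emph{step} is an interval $[t,t+g]\subset[\tau,T-\tau]$. Call it \emph{bad} if, during it, $X$ and $\hX$ meet outside the zones or both hit $w$. We claim that, uniformly in $t$, $T$ and $\nu\ge\nu(g)$,
\begin{equation}\label{bad}
\p([t,t+g]\text{ is bad})=o(g),\qquad g\to0 .
\end{equation}
In this step, constants may depend on $R$ and $\varepsilon'$. Put $\delta=g^{H-\kappa}$ and $r=g^\kappa$. For $y_i=i\delta$ with $|y_i|\le R$, let $Q_i=[y_i-3\delta,y_i+3\delta)$ and
\[\theta_i=\fm_\nu(Q_i)+\delta^{-1}\int_{Q_i}|\sigma-\tilde\sigma|\,dx .\]
For large $\nu$ we have $\sum_i\theta_i\le C$, and hence $\sum_i\theta_i^{1-\kappa}\le Cg^{-\kappa}$. The functions $f_i=(\sigma-\sigma(y_i))\one_{Q_i}$ and $\tilde f_i=(\tilde\sigma-\sigma(y_i))\one_{Q_i}$ have $BV$ norms at most $C\theta_i$. By \eqref{bdg} and Kolmogorov's criterion, the following statements hold with probability $1-O(g^2)$.
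\begin{itemize}
\item $X$ and $\hX$ move by at most $\delta$ in time $g$, and by less than $\varepsilon'$ in time $r+g$.
\item For all $i$, the integrals $\int f_i(X)\cdot dB$ and $\int\tilde f_i(\hX)\cdot dB$ over intervals of length at most $g$ are bounded by $\theta_i\delta$.
\end{itemize}
On this event, suppose that the paths meet during the step at a point $v$ outside the zones, with $|v-y_i|\le\delta$. Both paths stay in $Q_i$ during the step, so
\[|X_t-y_i|\le2\delta,\qquad|\hX_{t+g}-X_t-\sigma(y_i)\cdot B_{t,t+g}|\le2\theta_i\delta .\]
After decreasing $\varepsilon'$ by a constant factor, we may assume that $X([t-r,t])$ and $\hX([t+g,t+g+r])$ lie in an interval that depends only on $i$ and has $\fm_\nu$-measure at most $\theta$. Apply Lemma \ref{lball} to the reversed $\hX$ on $[t+g,t+g+r]$, with $\zeta=X_t+\sigma(y_i)\cdot B_{t,t+g}$ and with the conditions on $X$ as $\Omega'$. Then apply it to $X$ on $[t-r,t]$. Since $\delta/r^H\le g^{H-2\kappa}$, the sum over $i$ of the resulting probabilities is at most
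\[Cg^{(H-2\kappa)(2-2\kappa)}\sum_i\theta_i^{1-\kappa}+Cg^{8(H-2\kappa)-1}=o(g).\]
If both paths hit $w$, then $|X_t-w|\le\delta$ and $|\hX_{t+g}-w|\le\delta$, and the same argument applies. This proves \eqref{bad}.

\medskip
\noindent{\it Step 2: the winding number is bounded.} For consecutive steps $[t_i,t_{i+1}]$, put
\[S=\sum_iV_{t_i}(U_{t_i}-U_{t_{i+1}}).\]
Consider a step that is not bad and contains no meeting above $w$. Its term in $S$ equals the increment of $\one(X>\hX\ge w)$. Indeed, if $\hX$ does not hit $w$, both quantities vanish. If $\hX$ hits $w$, then $X$ does not. In that case either $X<w$ throughout and both vanish, or $X>w$ throughout. In the latter case $X>\hX$ throughout, and both equal the increment of $\one(\hX\ge w)$.

Similarly, if a step is not bad and contains no meeting below $w$, its term is the increment of $\one(X<\hX<w)-U$. Hence a run of steps that are not bad, and during which $X$ touches at most one zone, contributes at most $2$ to $|S|$.

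The steps can be grouped into at most $C(1+([X]_\alpha/d)^{1/\alpha})$ blocks, each of which is a single step or an interval where $X$ oscillates by less than $d$. Cut the blocks further at the bad steps. By \eqref{bad}, we get $\e|S|\le C_d$ for small $g$ and large $\nu$. The constant $C_d$ does not depend on $\tau$, $n$ or $\varepsilon$.

Integrate the inequality of Lemma \ref{lint} over $t,b\ge\tau$ with $t+b\le1-g$. Substitute $T=t+b$ in its first term and $T=t+g+b$ in its second term. The left side is then at most
\[g+\int_{2\tau+g}^1\int_\tau^{T-\tau-g}\e[V_t(U_t^T-U_{t+g}^T)]\,dt\,dT\le(1+C_d)g,\]
because the inner integral is $g$ times an average of $\e S$ over shifts of the grid. So there is $h\in[0,g]$ with
\begin{equation}\label{sum}
\int_{2\tau+g}^{1-g}\sum_{k=0}^n\frac1{r_k}\int_\tau^{T-\tau-g}\p(\cB_{r_k}(t,h,T))\,dt\,dT\le C_{d,K}.
\end{equation}

\noindent{\it Step 3: meetings near a large jump.} Take $w=w_j+2\varepsilon$. Let $M_T$ be the event that the paths meet in the zone around $w_j$ at some time $t^*\in[3\tau,T-3\tau]$. Fix $\vartheta\in[0,\tau]$, and let $t_k$ be the last point of $\vartheta+r_k\bZ$ that does not exceed $t^*$. The points $t_0,\dots,t_n$ are determined by $t_n$, which takes at most $C2^n/\tau$ values.

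For each of these values, apply Lemma \ref{ltame} with $\kappa=1/8$ twice. For $X$, use the non-decreasing times $t_k-r_k$ and the windows $[t_k-r_k,t_k]$. For the reversed $\hX$, use the non-increasing times $t_k+h+r_k$ and the windows $[t_k+h,t_k+h+r_k]$. The exceptional events have total probability at most $C\tau^{-1}2^{-7n}$.

Both sequences of times end within $2r_n$ of $t^*$. If $[X]_\alpha,[\hX]_\alpha\le n$, the paths at these final times are within $n(2r_n)^\alpha+3\varepsilon$ of $w$. For large $n$, this is less than $r_k^H$ for all $k\le n/2$. Thus, on $M_T$ and outside the exceptional events, at least $n/4$ of the events $\cB_{r_k}(t_k,h,T)$ occur. Here $K$ depends only on $H,m,\cA,\Lambda$. Therefore
\[\p(M_T)\le\frac4n\sum_{k=0}^n\ \sum_{t\in(\vartheta+r_k\bZ)\cap[\tau,T-\tau-g]}\p(\cB_{r_k}(t,h,T))+\frac{C}{\tau2^{7n}}+\frac Cn .\]
Average over $\vartheta$ and use \eqref{sum}. We obtain
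\[\int_0^1\p(M_T)\,dT\le C_d/n+C\tau^{-1}2^{-7n}+g .\]

\noindent{\it Step 4: the remaining meetings.} By \eqref{bad}, the probability of a meeting outside the zones during $[3\tau,T-3\tau]$ tends to zero with $g$. A meeting in an unbounded zone requires $\sup|X|\ge R-1$, which has small probability for large $R$. A meeting during $[0,3\tau]$ or $[T-3\tau,T]$ requires
\[\min(|\hX_0^T-X_0|,|X_T-y|)\le([X]_\alpha+[\hX]_\alpha)(3\tau)^\alpha .\]
By \eqref{occ} and time reversal, the integral over $T$ of the probability of this event tends to zero with $\tau$, uniformly in $\nu$. Choosing the parameters in the stated order completes the proof. $\square$

\medskip
\noindent{\bf Proof of Proposition \ref{p1}.} By Theorem \ref{t2}, the constants in Lemma \ref{lrs} are uniform over monotone solutions. All three claims follow from that lemma, with \eqref{bdg} giving uniform integrability in $(c)$. $\square$

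\medskip
\noindent{\bf Proof of Proposition \ref{p2}.} Each point of $[-\infty,\infty]$ has a neighbourhood on which $\sigma(x)\cdot\sigma(y)\ge\lambda/2$. So there are $d>0$ and finitely many intervals with this property such that any interval of length $6d$ lies in one of them. Extend the restriction of $\sigma$ to each of them by constants, and convolve with $\varphi_n$. We call the solutions for these coefficients \emph{local}. Theorem \ref{t1} applies to them. For large $n$, a solution for $\sigma_n$ agrees with a local one until it has moved by $2d$.

For smooth coefficients, the proofs of Theorem \ref{t2} and Lemmas \ref{lsm}--\ref{lball} perturb only pulses contained in $[0,1]$. They therefore remain valid if $X_0$ is a function of the noise on the pulses beginning before time $0$. Apply them to the local solutions started from $X^n_s$ at time $s$. With Kolmogorov's criterion, this gives
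\begin{equation}\label{loc}
\Big\|\min\big(d,\sup_{s\le u\le t}|X^n_{s,u}|\big)\Big\|_p\le C_p(t-s)^H .
\end{equation}
The same criterion for the metric $\min(d,|x-y|)$ gives $\min(d,|X^n_{s,t}|)\le\xi_n(t-s)^\alpha$, with $\xi_n$ bounded in every $L_p$. Hence $[X^n]_\alpha\le C(1+\xi_n)^{1/\alpha}$. Restarting at multiples of $h$, we also get
\[\int_0^1\p(|X^n_t-y|\le\delta)\,dt\le Ch^{-1}\delta^{\beta_0}+C_ph^{pH}.\]
Take for $h$ a small power of $\delta$. We conclude that the $X^n$ satisfy \eqref{reg} uniformly.

Let $\hX$ be the backward solution for $\sigma_{n'}$ with $\hX_T=y$. We claim that
\begin{equation}\label{apart}
\lim_{\delta\to0}\limsup_{n,n'\to\infty}\ \sup_{T\le1}\int_0^T\p(|X^n_t-\hX_t|\le\delta)\,dt=0 .
\end{equation}
By uniform regularity, we may discard the times at which $X^n_t$ is large or close to a jump of $\sigma$ of size at least $\theta$. The remaining positions are covered by finitely many open intervals on which $\sigma_n$ has variation at most $\theta$ for large $n$. For small $r$, with high probability $X^n$ stays in one of them during $[t-r,t]$ and is a local solution there. Lemma \ref{lball} with $\zeta=\hX_t$ now gives \eqref{apart}.

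Fix a large $R$ and then a small $h$. Consider the grid formed by $0$, $T$ and the points of $\vartheta+h\bZ$ between them. In what follows, probabilities are averaged over $\vartheta\in[0,h]$ and $T\in[0,1]$. For small $\delta$, with high probability $|X^n-\hX|>\delta$ at all grid points. This follows from \eqref{apart}, and at $0$ and $T$ from uniform regularity.

Suppose, in addition, that $y$ lies strictly between $X^n_T$ and $X^{n'}_T$. Then $X^n-\hX$ changes sign between two adjacent grid points $s<s'$. Take $a\in\delta\bZ$ between $X^n_s$ and $\hX_s$; with high probability $|a|\le R$. Smooth flows preserve order, so the solutions for $\sigma_n$ and $\sigma_{n'}$ started from $(s,a)$ are more than $\delta$ apart at time $s'$.

These two solutions are local on $[s,s']$, unless a solution started at a grid time from $d\bZ\cap[-R-d,R+d]$ moves by $d$ within one step. By \eqref{loc}, that has probability at most $C_{R,p}h^{pH-1}$. For local solutions, and for each of the finitely many $a$, the probability of a separation by $\delta$ tends to zero by Theorem \ref{t1}. This is uniform in $s$, by stationarity. Hence
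\[\int_0^1\p(y\text{ lies strictly between }X^n_T\text{ and }X^{n'}_T)\,dT\to0,\qquad n,n'\to\infty .\]
As in the proof of Theorem \ref{t1}, the $X^n$ converge to a solution. Interlacing two sequences of mollifiers shows that the limit does not depend on them. $\square$

\section*{Appendix A}

\noindent{\bf Proof of Lemma \ref{lrs}.} Choose $b\in(\frac{1-H}H,\beta)$ and $\alpha\in(1/2,H)$ with $\gamma=\alpha(1+b)-1>0$. If $X$ hits $y$ during $[s,t]$, then $|X_u-y|\le[X]_\alpha(t-s)^\alpha$ on $[s,t]$, and so
\[1\le[X]_\alpha^b(t-s)^{\alpha b-1}\int_s^t|X_u-y|^{-b}\,du .\]
Integrating against $|df|(dy)$, we get
\begin{equation}\label{osc}
(t-s)^\alpha\osc_{[s,t]}f(X)\le(t-s)^\gamma\omega_{s,t},\qquad\omega_t=t\sup|f|+[X]_\alpha^b\int_0^t\!\!\int|X_u-y|^{-b}\,|df|(dy)\,du .
\end{equation}
By \eqref{reg} and the inequalities of Jensen, Minkowski and H\"older, $\|\omega_1\|_q\le C\|f\|_{BV}$ for $1<q<\beta/b$.

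Put $\Xi(s,t)=G_sf(X_s)\cdot Z_{s,t}$. Since $\gamma\le2\alpha-1$, inequality \eqref{osc} bounds $|\Xi(s,t)-\Xi(s,u)-\Xi(u,t)|$ by the right side in $(a)$. The same bound holds for a change of the evaluation point. The function $((t-s)^\gamma\omega_{s,t})^{1/(1+\gamma)}$ is continuous and superadditive. So $(a)$ follows from the sewing lemma, that is, from Young's argument of removing partition points one at a time.

By $(a)$ and by \eqref{osc} for $\phi'$, the sum of $|\phi(X_t)-\phi(X_s)-\phi'(X_s)\sigma(X_s)\cdot B_{s,t}|$ over the intervals of a partition tends to zero with the mesh. This gives $(b)$.

For $(c)$, pass to a subsequence along which $|df_n|$ converges vaguely. Then $f_n(x_n)\to f(x)$ whenever $x_n\to x$ and $x$ lies outside a fixed countable set. By \eqref{reg}, for a.e. $u$ the variable $X_u$ avoids this set a.s. So the Riemann-Stieltjes sums evaluated at such points $u$ converge in probability. By $(a)$, they approximate the integrals uniformly in $n$. $\square$

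\medskip
\noindent{\bf Proof of Lemma \ref{lsm}.} Put $Y_{s}^t=\exp\int_s^t\sigma'(X)\cdot dB$. We use two standard facts on Young equations (see \cite{HN}, \cite{NS}). First, $[X]_\alpha+\sup_{s<t}|\ln Y_s^t|\le C_{\sigma,\alpha}(1+[B]_\alpha)^{1/\alpha}$ for $\alpha\in(1/2,H)$. Second,
\[\frac d{d\varepsilon}X_t(B+\varepsilon h)\Big|_{\varepsilon=0}=\int_0^tY_s^t\,\sigma(X_s)\cdot h'(s)\,ds .\]
The second fact gives monotonicity. By the first and Fernique's theorem, $[X]_\alpha$ and $Y^*=\sup_{s<t}1/Y_s^t$ have all moments. For $I=[0,t]$ we have $\partial X_t/\partial\eta_I\ge ct^H/Y^*$. Conditioning on the noise orthogonal to $\eta_I$, we get
\[\p(|X_t-y|\le\delta)\le CL\delta t^{-H}+\p(Y^*>L),\qquad L>0 .\]
Hence $\e|X_t-y|^{-\beta}\le C_{\sigma,\beta}t^{-H\beta}$ for every $\beta<1$, and \eqref{reg} follows. $\square$

\medskip
\noindent{\bf Proof of Lemma \ref{ltame}.} Let $I_k'$ be any windows with $|I_k'|\le3r_k$, and put $\Delta_k=r_k^{1/2-H}\|z^{I_k'}\|_{L_2(I_k')}$. We first show that, for every set $S$ of indices,
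\begin{equation}\label{expm}
\e\exp\Big\{p\sum_{k\in S}\Delta_k\Big\}\le C_p^{|S|}.
\end{equation}
Define $\Delta_{k,j}$ like $\Delta_k$, but using only the pulses with $2^{j-1}<|J|\le2^j$, $j\in\bZ$. Then $\Delta_k\le\sum_j\Delta_{k,j}$. These pulses contribute to $z^{I_k'}$ only within distance $2^j$ of the ends of $I'_k$, with variance at most $C2^{j(2H-2)}$. So $\Delta_{k,j}$ is the norm of a Gaussian vector, and
\[\|\Delta_{k,j}\|_q\le C\sqrt q\,a_{k,j},\qquad a_{k,j}=\min\big\{(2^j/r_k)^{H-1/2},(r_k/2^j)^{1-H}\big\}.\]
The numbers $a_j=\sum_{k\in S}a_{k,j}$ satisfy $a_j\le C$ and $\sum_ja_j\le C|S|$. Hence $\e\exp\{p\sum_{k\in S}\Delta_{k,j}\}\le1+C_pa_j$. Independence in $j$ gives \eqref{expm}.

Now take $I_k'=[s_k,s_{k+1}]$ and $\|f\|_{BV}=1$, and put $\zeta_k=r_k^{-H}|\int_{I_k'}f(X)\cdot dB|$. By \eqref{cond}, $\|\zeta_k/(1+\Delta_k)\|_{2p,I_k'}\le C_p$. For $i<k$, both $\zeta_i$ and $\Delta_i$ are $\cG_{I_k'}$-measurable. Successive conditioning, the Cauchy-Schwarz inequality and \eqref{expm} give $\e\prod_{k\in S}\zeta_k^p\le C_p^{|S|}$. Expanding the product, we find $K_1=K_1(p)$ such that
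\[\e\prod_{k<n}\big(1+(\zeta_k/K_1)^p\big)\le2^n .\]

Put $K=2K_1/(1-2^{-H/2})$. If $|\int_{s_k}^{s_n}f(X)\cdot dB|>Kr_k^H$, then $\zeta_i>2K_12^{(i-k)H/2}$ for some $i\ge k$. So the number of such $k$ is at most $(2/H)\sum_i\log_2^+(\zeta_i/K_1)$. By Markov's inequality, it exceeds $\kappa n/2$ with probability at most $2^{n-pH\kappa n/4}$, which is at most $2^{-9n}$ for large $p$. The number of $k$ with $\Gamma_{I_k}>K$ is bounded in the same way, using \eqref{expm} with $I_k'=I_k$. $\square$

\end{document}
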